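\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em,itemsep=3pt,topsep=5pt}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\an}{\mathrm{an}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
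\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divisor}{div}

\begin{document}
\title{One metric at any place and criteria for adelic nefness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a compactified line bundle on a quasi-projective variety is
nef if, at one archimedean or non-archimedean place, it has a continuous
semipositive metric whose curvature computes its degree on curves. The
variety may be singular and the characteristic is arbitrary. The converse
holds up to an arbitrarily small ample perturbation. This extends a theorem
of Dong on compactified complex metrics over smooth varieties. The proof
rests on a Kleiman-type criterion, by which nefness is tested on surfaces.
We also prove the arithmetic form of this criterion: an adelic line bundle
on a quasi-projective variety over a number field is arithmetically nef if
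and only if it is so on every curve.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

On a projective variety, nefness is a numerical condition. On a
quasi-projective variety $U$, Yuan and Zhang \cite{YZ} define it through
approximation. Their adelic line bundles are limits, in the boundary
topology, of $\QQ$-line bundles on projective models of $U$. Over a field
they are also called \emph{compactified line bundles}. Such a limit $\LL$ is
\emph{strongly nef} if the approximating models can be chosen nef. It is
\emph{nef} if $a\LL+\mathcal A$ is strongly nef for one strongly nef
$\mathcal A$ and all integers $a\geq1$.

Dong \cite[Theorems~1.1 and~1.2]{Dong} showed that $\LL$ is nef when $U$ is
smooth over $\CC$ or over a number field, and $\LL$ has a semipositive
complex metric that is a boundary limit of model metrics. His proof uses
multiplier ideals and Nadel vanishing, following \cite{BBGH}. We remove the
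restrictions on the place, the characteristic and the singularities, replace
the boundary condition on the metric by a numerical one, and prove a
converse. For this purpose we characterize geometric nefness, by a method
that characterizes arithmetic nefness as well.

\subsection{Semipositivity at one place and geometric nefness}

Let $k$ be a field, and let $F\supset k$ be algebraically closed and
complete for a nontrivial absolute value. Thus $F=\CC$ or $F$ is
non-archimedean. Let $\LL$ be a compactified $\QQ$-line bundle on $U/k$ with
underlying bundle $L_U$. Fix a projective model $X_0$ of $U$ and an
effective Cartier divisor $D_0$ with support $X_0\setminus U$.

A continuous metric $h$ on $L_U$ over $U_F^{\an}$ is \emph{semipositive} if
$f^*h$ has subharmonic weights for every morphism $f:C\to U_F$ from a smooth
connected affine curve. For non-archimedean $F$ we use the potential theory
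of \cite{Th}. Then $c_1(f^*h)$ is a positive measure. We say that $h$ has
\emph{full mass on curves} if
\begin{equation}\label{eq:mass}
 \int_{C^{\an}}c_1(f^*h)=\deg f^*\LL\qquad\text{for all such }f.
\end{equation}
Let $g_{D_0}\geq1$ be a continuous Green function of $D_0$ over $F$. As in
\cite{Dong}, $h$ is \emph{compactified} if for every rational $t>0$ there is
a continuously metrized model $(P_t,h_t)$ of $L_U$ over $F$ with
\[
 -tD_0\leq P_t-\LL\leq tD_0,\qquad
 \bigl|\log(\|\cdot\|_h/\|\cdot\|_{h_t})\bigr|\leq t\,g_{D_0}.
\]

\begin{theorem}[One metric at any place]\label{thm:place}
Let $U$ be a geometrically integral quasi-projective variety of positive
dimension over an arbitrary field $k$. Let $F$ and $\LL$ be as above, and
let $A$ be an ample $\QQ$-line bundle on $X_0$.
\begin{enumerate}
\item If $L_U$ has a continuous semipositive metric over $F$ with full mass
on curves, then $\LL$ is nef.
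\item Every semipositive compactified metric has full mass on curves.
\item $\LL$ is nef if and only if $\LL+\eps A$ has a semipositive
compactified metric over $F$ for every rational $\eps>0$.
\end{enumerate}
\end{theorem}

Dong's two theorems are the case of (i) and (ii) in which $F=\CC$ and $U$ is
smooth. Condition \eqref{eq:mass} asks for no estimate near the boundary,
and it holds for some metrics that are not compactified; see
Remark~\ref{rem:example}. The perturbation in (iii) is needed already for
projective surfaces \cite[Example~1.7]{DPS}. For integrable adelic line
bundles, (ii) is a case of Guo's integration formula \cite{Guo}.

\subsection{The criterion over a field}

Let $S\subset U$ be an integral closed surface, and let $E$ be a divisor on
a regular projective surface birational to $S$. We put
$\LL\cdot E=\lim_iP_i|_S\cdot E$, where the models $P_i$ converge to $\LL$.
The limit exists because $E$ is a difference of ample divisors.

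\begin{theorem}[Geometric nefness is tested on surfaces]\label{thm:geom}
Let $U$ be an integral quasi-projective scheme of dimension at least two
over an arbitrary field. Let $\LL$ be a compactified $\QQ$-line bundle on
$U$, and let $A$ be ample on a projective model. The following are
equivalent.
\begin{enumerate}
\item $\LL$ is nef.
\item $\LL$ is nef on some dense open subset of $U$.
\item $\LL\cdot E\geq0$ for every surface $S\subset U$ and every effective
$E$ as above.
\item For every rational $\eps>0$, the bundle $\LL+\eps A$ is a boundary
limit of semiample models $N\leq\LL+\eps A$.
\end{enumerate}
\end{theorem}

Curves in $U$ do not suffice. If $U$ is $\PP^2$ minus a point, the
exceptional divisor $E$ of the blow-up has nonnegative degree on all of
them, but $E\cdot E=-1$.

\subsection{The criterion over a number field}

\begin{theorem}[Arithmetic nefness is tested on curves]\label{thm:arith}
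Let $U$ be an integral quasi-projective scheme of positive dimension over a
number field, and let $\overline\LL$ be an arithmetic adelic $\QQ$-line
bundle on $U$. Let $\overline A$ be a nef Hermitian $\QQ$-line bundle with
ample underlying bundle on a projective arithmetic model of $U$. The
following are equivalent, nefness being meant in the arithmetic sense.
\begin{enumerate}
\item $\overline\LL$ is nef.
\item $\overline\LL$ is nef on some dense open subset of $U$.
\item $\overline\LL|_C$ is nef for every integral closed curve $C\subset U$.
\item $\overline\LL+\eps\overline A$ is strongly nef for every rational
$\eps>0$.
\end{enumerate}
\end{theorem}

Integrability of $\overline\LL$ is not assumed, and (iii) requires no
uniformity in $C$. Heights of points cannot replace (iii), even when all
metrics are semipositive. Indeed, give the divisor $\infty$ on $\PP^1_\ZZ$
the Green function $\log\max(1/2,2|z|)$. Every algebraic point of
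$\mathbb G_m$ then has height at least $\log2$. But the intersection with the
effective divisor $(\{z=0\},\log^+|4z|^{-1})$ is $-\log2$, so the resulting
adelic line bundle on $\mathbb G_m$ is not nef.

\begin{corollary}[Descent]\label{cor:descent}
In the setting of Theorem~\ref{thm:geom} or Theorem~\ref{thm:arith}, an
adelic line bundle is nef if its pullback under a dominant morphism of
quasi-projective varieties is nef.
\end{corollary}

Yuan \cite[Section~3.3.5]{Yuan} asks whether the Gross--Schoen adelic line
bundle is arithmetically nef, and Dong proves geometric nefness for the
version of Gao--Zhang \cite{GZ}. Theorem~\ref{thm:arith} reduces the
arithmetic question, for either version, to one-parameter families inside any
chosen dense open subset of the parameter space. We do not settle that case.

\subsection{Sketch of the proofs}

Theorems~\ref{thm:geom} and~\ref{thm:arith} are proved together. On an
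affine chart, $\LL$ is a function $g$ on a Berkovich space. By compactness,
it suffices to find at each point a function $\frac1m\log|f|$ that lies
almost below $g$ and almost touches it there. This description of the
boundary topology is due to Song \cite{Song}; see also \cite{Morrow}.

\paragraph{Numerical approximation.}
Take Fujita approximations $N_j$ of a small perturbation of $\LL$. The errors
are asymptotically orthogonal to $N_j^{n-1}$, as in \cite{BDPP,BFJ}. The
Hodge index theorem on surfaces lets us replace the factors $N_j$, one at a
time, by an arbitrary bounded nef divisor. This induction is modelled on
B\l ocki's uniqueness proof \cite{Bl}. It follows that the errors become small
somewhere on every polydisc.

\paragraph{Differentiation.}
We pass from a polydisc to its centre by differentiating sections, a device
familiar from \cite{EKL}. To reach the closed fibres of an arithmetic
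variety we use Witt vector expansions in powers of $p$ in place of Taylor
series.

\paragraph{Gluing.}
Singular points are reached by a maximum construction. It is an algebraic
form of the gluing of potentials used in \cite{CT}.

\paragraph{The metric.}
Curvature mass is lower semicontinuous in a pencil of curves. This gives
condition (iii) of Theorem~\ref{thm:geom}, and Theorem~\ref{thm:place}
follows.

\medskip
Among related results, Dang and Favre \cite{DF} approximate nef $b$-divisor
classes by nef Cartier classes in characteristic zero. Semipositivity of
piecewise linear non-archimedean metrics can be tested on curves; see
\cite{GR}. Fang, Han and Xia \cite{FHX} prove the non-archimedean envelope
property for unibranch projective varieties. These results are not used
below.

\section{Adelic line bundles and Green functions}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:criteria}, $k$ is a field or $\ZZ$. A
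\emph{variety} is an integral, flat, quasi-projective $k$-scheme.
Subvarieties are closed, and dimension means Krull dimension. For $k=\ZZ$, a
surface is therefore a model of a curve over a number field, and divisors
carry continuous Green functions. Coefficients of divisors are taken
rational.

\subsection{The Berkovich space}

Let $U^{\an}$ be the Berkovich space of $U$ over $k$, a field being
trivially valued. A point is \emph{generic} if it lies over the generic point
of $U$. It is \emph{complex} if it comes from $U(\CC)$ with the usual
absolute value, which occurs only for $k=\ZZ$. An adelic line bundle $\LL$
has a continuous metric on $U^{\an}$ \cite[Sections~3.3--3.4]{YZ}.

Suppose that $U=\Spec R$ and that $L_U$ has a frame $e$ as a $\QQ$-line
bundle. Choose generators $a_1,\dots,a_r$ of $R$ and put
\[
 g=-\log\|e\|,\qquad g_0=\log\max(1,|3|,|a_1|,\dots,|a_r|).
\]
We regard $\LL$ as the boundary adelic divisor with Green function $g$. The
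function $g_0$ is the Green function of a boundary divisor $D$, the
hyperplane at infinity. We have $|g|\leq Cg_0$, and two choices of $g_0$
bound each other up to constant factors. Boundary convergence is convergence
of Green functions uniformly relative to $g_0$. The sets
\[
 \Omega=\{g_0\leq1\},\qquad \Delta=\{g_0=1\}
\]
are compact. Green functions are homogeneous under $x\mapsto x^\tau$. Since
$g_0\geq1$ at complex points, every point with $g_0>0$ has a power in
$\Delta$. If $g_0(x)=0$, then all positive powers of $x$ lie in $\Omega$.

Let $\FS$ be the set of functions $\frac1m\log\max_i|f_i|$, where the
finitely many $f_i\in R$ generate the unit ideal. It is stable under sums,
maxima and positive rational multiples. Each member is bounded in absolute
value by a multiple of $g_0$. It is the Green function of a nef model
divisor, obtained by closing the graph of $(f_i):U\to\PP^N$.

\subsection{Contact points}

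\begin{definition}\label{def:contact}
A point $x\in U^{\an}$ is a \emph{$\delta$-contact point} if there are
$m\geq1$ and $f\in R$ with
\begin{equation}\label{eq:contact}
 \log|f|\leq m(g+\delta g_0)\ \text{ on }U^{\an},\qquad
 \log|f(x)|>m(g(x)-\delta).
\end{equation}
It is a \emph{contact point} if this holds for every $\delta>0$.
\end{definition}

The $\delta$-contact points form an open set. Being a contact point does not
depend on $e$ or on the generators, and is preserved by $x\mapsto x^\tau$.
We use the same definitions on any closed subscheme $Z\subset U$, with $g$
and $g_0$ restricted. A contact point of $U$ lying on $Z$ is a contact point
of $Z$.

\begin{lemma}\label{lem:FS}
\begin{enumerate}
\item All points are contact points if and only if for every $\delta>0$ there
is $\psi\in\FS$ with $|\psi-g|\leq\delta g_0$. The same holds on closed
subschemes.
\item In all cases, for every $\delta>0$ there are $\psi_1,\psi_2\in\FS$
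with $|\psi_1-\psi_2-g|\leq\delta g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If all points are contact points, compactness gives
$\psi=\frac1m\log\max|f_i|\leq g+\delta g_0$ with $\psi>g-\delta$ on
$\Omega$. Homogeneity gives $\psi\geq g-\delta g_0$ everywhere. In particular
the $f_i$ have no common zero. The converse is clear.

(ii) On $\Delta$, the differences of members of $\FS$ form a $\QQ$-vector
lattice containing $g_0=1$. The functions $\max(0,\log|f|+lg_0)$, with
$f\in R$ and $l\geq1$, separate points. Apply the Stone--Weierstrass theorem,
as in \cite{Song}, and then homogeneity.
\end{proof}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $b\in R$ and $b(x)\neq0$, then $x$ is a contact point for $R$ if
and only if it is one for $R[1/b]$.
\item Let $R\subset R'$ be a finite extension of domains, with $R$ normal. If
all points are contact points for $R'$, the same is true for $R$.
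\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $R[1/b]$ use $g_0'=\max(g_0,-\log|b|)$. One direction is then clear.
Conversely, let $f\in R[1/b]$ satisfy \eqref{eq:contact} with $g_0'$. We may
assume $m\delta\in\ZZ$. Since $g_0'+\log|b|\leq Cg_0$, the function
$f_1=fb^{m\delta}$ satisfies $\log|f_1|\leq m(g+C\delta g_0)$ where $b\ne0$.
Now $g=g_0=0$ at the valuations given by prime divisors of the normalization
of $U$. So $f_1$ is integral over $R$. The finite $R$-module $R[f_1]/R$ is
killed by some power $b^c$. For large $l$, the elements $b^{c+1}f_1^l\in R$
satisfy \eqref{eq:contact} with a tolerance that tends to zero with $\delta$.

(ii) By finiteness, $g_0$ is comparable with the corresponding function for
$R'$. Choose $y$ above $x$, and $f\in R'$ satisfying \eqref{eq:contact} at
$y$. Its minimal polynomial $T^s+c_1T^{s-1}+\dots+c_s$ has coefficients in
$R$. At any $x'\in U^{\an}$, the absolute values of its roots are the numbers
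$|f(y')|$ with $y'$ above $x'$. Hence
$\max_j|c_j(x')|^{1/j}=\max_{y'}|f(y')|$ at non-archimedean points. At
complex points this holds up to a factor bounded in terms of the degree of
the extension. Replacing $f$ by a high power makes that factor negligible.
One of the pairs $(c_j,jm)$ then has the required property at $x$.
\end{proof}

By (i), the contact points of $\LL$ are well defined on every variety.

\subsection{Positivity on projective models}

Let $U$ be affine as above, of dimension $n\geq2$. A \emph{model divisor}
will now be a $\QQ$-Cartier divisor on any projective variety birational to
$U$, identified with its pullbacks. Its Green function $g_E$ is defined at all
generic points. We write $E\leq E'$ if $g_E\leq g_{E'}$ there, that is, if
$E'-E$ is effective on a normal model. We use the same order for $\LL$. Such
an inequality persists at all points where both sides are defined; for $\LL$
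this follows by approximation.

A model divisor is \emph{integrable} if it is a difference of nef ones. We
call it \emph{ample} if it is nef and its underlying line bundle is ample on
some model. Thus $D$ is ample, and $D^n>0$. For nef $N_i$ we have
$E\cdot N_1\cdots N_{n-1}\geq0$ whenever $E$ is nef or effective. Hence
intersection numbers of nef divisors increase with each factor, and
$\LL\cdot N_1\cdots N_{n-1}$ is defined by Lemma~\ref{lem:FS}(ii). Put
\[
 v(E)=\sup\bigl(\{0\}\cup\{N^n:N\text{ ample},\ N\leq E\}\bigr).
\]
We collect the known results that we need.

\begin{theorem}\label{thm:facts}
\begin{enumerate}
\item If $N,M$ are nef, then $v(N-M)\geq N^n-nN^{n-1}\cdot M$.
\item If $N$ is ample on $X$ and $\delta>0$, then some multiple $mN$ is
generated on $X$ by sections $f_i$, viewed as rational functions, with
$|\frac1m\log\max|f_i|-g_N|\leq\delta g_0$.
\item Let $N_1,\dots,N_{n-2}$ be nef, let $E_1,\dots,E_l$ be integrable, and
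let $\eta>0$. There are $c>0$ and a surface $S\subset U$, meeting any
prescribed dense open set, such that
\[
 \bigl|c\,(E_i\cdot E_j)_S-E_i\cdot E_j\cdot N_1\cdots N_{n-2}\bigr|<\eta
 \qquad\text{for all }i,j.
\]
\item On a surface, the intersection form has at most one positive eigenvalue
on any finite-dimensional space of integrable adelic divisors.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) This combines the inequality of Siu and Yuan with geometric and
arithmetic Fujita approximation; see \cite[Section~5.2]{YZ}.

(ii) Only $k=\ZZ$ needs comment. Take $m$ large and divisible. Apply Zhang's
arithmetic Nakai--Moishezon theorem \cite{Zh}, in Moriwaki's form for
continuous semipositive metrics \cite{Mor}, to $N$ with its metric multiplied
by $e^{-\delta}$. It gives a basis of $H^0(X,mN)$ with sup norms at most
$e^{m\delta}$. By \cite{Mor} again, for each complex point there is a complex
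section of sup norm $e^{4m\delta}$ whose norm at that point is at least
$e^{3m\delta}$. Round its real and imaginary parts to lattice points.
Finitely many sections so obtained, together with the basis, give (ii) with
tolerance $5\delta$.

(iii) By continuity we may take the $N_i$ ample on one model. Over a field,
cut successively by irreducible hypersurface sections, using \cite{CP} if $k$
is finite. Over $\ZZ$, resolve the generic fibre and make the $N_i$
arithmetically ample with smooth metrics. Suppose first that the metrics of
the $E_i$ are smooth, and that $n\geq3$. For large $m$ there is a small
section $s$ of $mN_1$ whose divisor is irreducible and generically smooth,
and for which $\frac1m\int|\log\|s\||\,c_1(N_1)^{n-1}$ is arbitrarily small
\cite{Ch}, \cite[Theorems~1.2 and~1.3]{Wi}. So $\frac1m\divisor(s)$ computes
the relevant intersections with $N_1$ up to a small error. Its degree tends
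to infinity, so it meets the prescribed open set. Now iterate.

In general, by linearity we may assume the $E_i$ ample, and approximate their
metrics uniformly by smooth positive ones. This changes $c\,(E_i\cdot E_j)_S$
by at most the uniform error times $c\deg(E_i+E_j)|_{S_\QQ}$. The last
quantity stays bounded if we include a constant Green function among the
divisors to which the smooth case is applied.

(iv) For models this is the Hodge index theorem, due to Faltings and Hriljac
over $\ZZ$ \cite{Fa,Hr}. The property passes to limits of Gram matrices, and
these limits define the adelic intersection numbers \cite[Section~4.1]{YZ}.
\end{proof}

\section{Approximation by sections}\label{sec:approx}

\begin{definition}\label{def:S}
A surface $S\subset U$ is \emph{$\LL$-positive} if
\begin{itemize}
\item for $k$ a field, $\LL\cdot E\geq0$ for every effective divisor $E$ on
every regular projective surface birational to $S$;
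\item for $k=\ZZ$, $\LL$ is nef on a dense open subset of $S$.
\end{itemize}
We say that \emph{condition} (S) holds if all surfaces meeting some fixed
dense open subset of $U$ are $\LL$-positive.
\end{definition}

A nef adelic divisor on a surface has nonnegative intersection with
effective divisors, by passage to the limit. So (S) holds if $\LL$ is nef on
a dense open subset of $U$.

\begin{theorem}\label{thm:contact}
Let $\LL$ be an adelic line bundle satisfying \textup{(S)} on a variety $U$
of dimension $n\geq2$. If $k$ is a field, every point of $U^{\an}$ is a
contact point. If $k=\ZZ$, this is true after finitely many closed fibres are
removed from $U$.
\end{theorem}

Until Section~\ref{sec:completion}, $U=\Spec R$ is affine and $L_U$ is
trivialized.

\subsection{Numerical approximation}

Write $\LL_\eps=\LL+\eps D$ and $\theta(r)=r+\sqrt{r+r^2}$.

\begin{lemma}\label{lem:hodge}
Assume \textup{(S)}. Let $\Gamma=N_1\cdots N_{n-2}$ be a product of nef model
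divisors, and let $M$ be nef. Then $\LL\cdot M\cdot\Gamma\geq0$. If $\eps>0$,
if $N\leq\LL_\eps$ is nef with $N^2\cdot\Gamma>0$, and if $u=\LL_\eps-N$, then
\begin{equation}\label{eq:hodge}
 u\cdot M\cdot\Gamma\leq(M\cdot N\cdot\Gamma)\;
 \theta\Bigl(\frac{u\cdot N\cdot\Gamma}{N^2\cdot\Gamma}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Both assertions are homogeneous in $\Gamma$ and continuous in the
intersection numbers. In each of these numbers $\LL$ occurs at most once and
the other factors are nef. We may therefore enclose $\LL$ between model
divisors $P\pm tD$ and apply Theorem~\ref{thm:facts}(iii). This reduces the
lemma to the case of an $\LL$-positive surface, with $\Gamma=1$.

For $k=\ZZ$, the divisor $\LL$ is then nef after the surface is shrunk. Over
a field, choose a regular projective model carrying $N,M,D$, and replace
$\LL$ by its pushforward to this model. That is a nef real divisor with the
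same intersections with $N$ and $M$, and $u$ remains effective. In both cases
$\LL\cdot M\geq0$ and $u\cdot\LL_\eps\geq0$.

Put $a=u\cdot N\geq0$, $b=M\cdot N$ and $q=N^2$, so that $u^2\geq-a$. The
classes $u'=u-(a/q)N$ and $M'=M-(b/q)N$ lie in $N^\perp$, where the form is
negative semidefinite by Theorem~\ref{thm:facts}(iv). Moreover
$-u'^2\leq a+a^2/q$ and $-M'^2\leq b^2/q$. The Cauchy--Schwarz inequality
gives $u\cdot M=ab/q+u'\cdot M'\leq b\,\theta(a/q)$.
\end{proof}

For effective $E$ set
\[
 \|E\|=\sup\{E\cdot M^{n-1}:M\text{ a nef model divisor},\ M\leq D\}.
\]

\begin{proposition}\label{prop:numerical}
Assume \textup{(S)}. For every $\eps>0$ there are ample model divisors
$N_j\leq\LL_\eps$ with $\|\LL_\eps-N_j\|\to0$.
\end{proposition}

\begin{proof}
Suppose first that $v(\LL_\eps)>0$. Choose $H=cD\geq\LL_\eps$ with $c\geq1$,
and ample $N_j\leq\LL_\eps$ with $N_j^n\to v(\LL_\eps)$. Put
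$u_j=\LL_\eps-N_j$.

\emph{Orthogonality.} Given $t>0$, choose $P=P_1-P_2$, with $P_1,P_2$ nef,
such that $\LL_\eps-tD\leq P\leq\LL_\eps$. For $0<s<1$ we have
$(1-s)N_j+sP_1-sP_2\leq\LL_\eps$. Theorem~\ref{thm:facts}(i) gives
\[
 v(\LL_\eps)\geq N_j^n+ns\,(P-N_j)\cdot N_j^{n-1}-Cs^2,
\]
where $C$ is independent of $j$ because $N_j\leq H$. Let $j\to\infty$ and
then $s\to0$. We obtain
$\limsup_ju_j\cdot N_j^{n-1}\leq tD\cdot H^{n-1}$. Hence
$u_j\cdot N_j^{n-1}\to0$.

\emph{Replacing the factors.} Let $M_j\leq D$ be any nef divisors. Put
$H_j=H+M_j$ and $a_{i,j}=u_j\cdot N_j^{n-1-i}\cdot H_j^i\geq0$. All the
numbers $N_j^{n-i}\cdot H_j^i$ lie between $N_j^n$ and $(2H)^n$. Applying
\eqref{eq:hodge} with $\Gamma=N_j^{n-2-i}H_j^i$ and $M=H_j$ gives
\[
 a_{i+1,j}\leq(2H)^n\,\theta(a_{i,j}/N_j^n)\qquad(0\leq i\leq n-2).
\]
By induction, $a_{i,j}\to0$ for every $i$. Since
$u_j\cdot M_j^{n-1}\leq a_{n-1,j}$ and the $M_j$ are arbitrary, we conclude
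that $\|u_j\|\to0$.

\emph{Positivity of the volume.} Taking $M_j=0$ and using the first assertion
of Lemma~\ref{lem:hodge}, we also get
\[
 N_j^{n-i}\cdot D^i=(\LL+\eps D-u_j)\cdot N_j^{n-1-i}\cdot D^i
 \geq\eps N_j^{n-1-i}\cdot D^{i+1}-o(1).
\]
Thus $v(\LL_\eps)>0$ implies $v(\LL_\eps)\geq\eps^nD^n$. For large $\eps$ we
have $\LL_\eps\geq D$, so $v(\LL_\eps)>0$. Let $\eps_0$ be the infimum of the
$\eps>0$ with this property, and suppose $\eps_0>0$. For
$\eps_0<\eps<\eps_0+1$, apply Theorem~\ref{thm:facts}(i) to $N_j-sD$. It gives
$v(\LL_{\eps-s})\geq\eps_0^nD^n-Cs$, with $C$ independent of $\eps$. A small
fixed $s$ and $\eps<\eps_0+s$ give a contradiction. Hence $\eps_0=0$.
\end{proof}

\subsection{From intersection numbers to values}

A nonempty set $\Sigma$ of generic points is called \emph{thick} if $g_0$ is
bounded on $\Sigma$ and there is $C$ such that
\[
 \sup_\Sigma\log|f|\geq-Cm
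\]
whenever $m\geq1$ and $f$ is a nonzero rational function with
$\log|f|\leq mg_0$.

\begin{lemma}\label{lem:izumi}
If $\Sigma$ is thick, there is $c$ such that $\inf_\Sigma g_E\leq c\|E\|$ for
every effective integrable model divisor $E$.
\end{lemma}

\begin{proof}
For ample $M\leq D$ put $\tau(M)=\inf_\Sigma(g_0-g_M)\geq0$.
Theorem~\ref{thm:facts}(ii) gives $f\neq0$ with
$\log|f|\leq m(g_M+g_0)\leq2mg_0$. Hence $\tau(M)\leq2C+2\sup_\Sigma g_0$, and
\[
 \beta=\sup\{\tau(M)\,M^n:M\text{ ample},\ M\leq D\}
\]
is finite. Let $\mu=\inf_\Sigma g_E$. Every ample $M'\leq M-sE$ satisfies
$M'\leq D$ and $\tau(M')\geq\tau(M)+s\mu$. Write $E$ as a difference of nef
divisors and apply Theorem~\ref{thm:facts}(i). For $0<s<1$ we get
\begin{equation}\label{eq:variation}
 \beta\geq(\tau(M)+s\mu)\bigl(M^n-ns\|E\|-C_Es^2\bigr),
\end{equation}
with $C_E$ independent of $M$. If $\beta=0$, the choice $M=D$ shows that
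$\mu=0$. Otherwise take a maximizing sequence along which $\tau(M)\to\tau_0$
and $M^n\to v_0$. Then $\tau_0v_0=\beta>0$, and these limits do not depend on
$E$. Pass to the limit in \eqref{eq:variation} and let $s\to0$. The result is
$\mu v_0\leq n\tau_0\|E\|$.
\end{proof}

\subsection{Differentiation}

Assume in this subsection that $R$ is \'etale over $k[z_1,\dots,z_d]$. By
\'etaleness there are unique homomorphisms $\Theta$ of the following two
kinds with $\partial_0f$ the image of $f$.
\begin{itemize}[leftmargin=3em]
\item[(T)] $\Theta:R\to R[[T_1,\dots,T_d]]$, with $z_i\mapsto z_i+T_i$. We
write $\Theta f=\sum_\alpha(\partial_\alpha f)T^\alpha$ and put $U'=U$.
\item[(W)] For $k=\ZZ$ and a prime $p$,
$\Theta:R\to W((R/p)_{\mathrm{perf}})$, with $z_i\mapsto[z_i]$. We write
$\Theta f=\sum_{\alpha\geq0}[\partial_\alpha f]p^\alpha$ and put
$U'=\Spec R/p$.
\end{itemize}

Let $x\in U'^{\an}$ be non-archimedean or complex. Let $\mathscr H$ be its
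completed residue field, replaced by the completed perfection in case (W).
Evaluating the coefficients at $x$ gives a homomorphism $\Theta_x$ to
$\mathscr H[[T]]$ or $W(\mathscr H)$. Let $0<\rho<1$.

If $x$ is non-archimedean, let $B_\rho$ consist of the series whose
coefficients satisfy $|c_\alpha|\rho^{|\alpha|}\to0$. It is a ring, complete
for the multiplicative norm $\max|c_\alpha|\rho^{|\alpha|}$. For case (W) see
\cite[Section~5.1]{KL}. If $x$ is complex, let $B_\rho$ be the algebra of
functions continuous on the closed polydisc of radius $\rho$ and holomorphic
inside, with the sup norm.

Suppose $\Theta_x(R)\subset B_\rho$. We define
$\Sigma(x,\rho)\subset U^{\an}$ to be the single point
$f\mapsto\|\Theta_xf\|$ in the non-archimedean case, and the image of the
polydisc in the complex case. Then
\begin{equation}\label{eq:cauchy}
 \max_\alpha|\partial_\alpha f(x)|\rho^{|\alpha|}
 \leq\sup_{\Sigma(x,\rho)}|f|
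 \leq\sum_\alpha|\partial_\alpha f(x)|\rho^{|\alpha|}.
\end{equation}
In case (W) the point $\Sigma(x,\rho)$ has $|p|=\rho$, so it lies in
characteristic zero.

\begin{lemma}\label{lem:discs}
For $0<\delta<1$ there is $C>0$ such that, for all $x$ and all
$0<\rho<e^{-Cg_0(x)}$, we have $\Theta_x(R)\subset B_\rho$ and
\[
 |g-g(x)|\leq\delta g_0(x),\qquad|g_0-g_0(x)|\leq\delta g_0(x)
 \qquad\text{on }\Sigma(x,\rho).
\]
Consequently, if $f\in R$ and $\log|f|\leq m(g+\delta g_0)$, then
\begin{equation}\label{eq:derivative}
 \log|\partial_\alpha f|\leq m(g+3\delta g_0)+C|\alpha|g_0
 \qquad\text{on }U'^{\an}.
\end{equation}
\end{lemma}

\begin{proof}
For $c\in\mathscr H$, let $[c]$ be the constant series or the Teichm\"uller
lift. Put $\zeta=\Theta_x(z)$. Write $O(\rho)$ for an element of norm at most
$\rho e^{C'g_0(x)}$, with $C'$ independent of $x$ and $\rho$. For a fixed
polynomial $G$ over $k$ and a fixed tuple $b$ in $R$,
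\begin{equation}\label{eq:poly}
 G(\zeta,[b(x)])=[G(z,b)(x)]+O(\rho).
\end{equation}
Indeed, the constant terms agree, and the coefficients of the left side are
bounded by $e^{C'g_0(x)}$. In case (W) this is because its norm has that
bound for every radius less than one.

Write $R=k[z,w_1,\dots,w_l]/(\Phi_1,\dots,\Phi_l)$, with
$J=(\partial\Phi_i/\partial w_j)$ invertible over $R$. Consider the map
\[
 w\longmapsto w-[J^{-1}(x)]\,\Phi(\zeta,w)
\]
on $B_\rho^l$, where the bracket is applied to each entry. By
\eqref{eq:poly}, it moves $[w(x)]$ by $O(\rho)$, and its derivative there is
$O(\rho)$. Its higher Taylor coefficients are bounded by $e^{C'g_0(x)}$. For
$C$ large it is therefore a contraction of a ball of radius
$\rho e^{C''g_0(x)}$ about $[w(x)]$. The iterates of $[w(x)]$ have constant
term $w(x)$, so the fixed point is $\Theta_x(w)$ by uniqueness of lifts. Hence
$\Theta_x(R)\subset B_\rho$, and $\Theta_xf=[f(x)]+O(\rho)$ for each fixed
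$f\in R$.

Let $\psi=\frac1m\log\max|f_i|\in\FS$. Since $\max|f_i|\geq e^{-C'g_0}$, for
$C$ large the function $\psi$ equals $\psi(x)$ on $\Sigma(x,\rho)$ when $x$ is
non-archimedean. When $x$ is complex, it differs from $\psi(x)$ by an
arbitrarily small constant. Apply this to $g_0$, and to the two functions of
Lemma~\ref{lem:FS}(ii) with tolerance $\delta/10$. This gives the two
estimates. Finally, \eqref{eq:derivative} follows from \eqref{eq:cauchy} on
letting $\rho$ tend to $e^{-Cg_0(x)}$, and from homogeneity.
\end{proof}

\begin{lemma}\label{lem:centre}
Suppose that, for all small $\rho$ and all $\delta>0$, the set
$\Sigma(x,\rho)$ contains a $\delta$-contact point of $U$. Then $x$ is a
contact point of $U'$.
\end{lemma}

\begin{proof}
Fix $0<\delta<1$ and take $C$ from Lemma~\ref{lem:discs}. Put
\[
 \kappa=\delta/C,\quad\rho_0=e^{-Cg_0(x)},\quad
 a=g(x)-\delta g_0(x)-\delta,\quad b=g(x)+3\delta g_0(x).
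\]
Choose $\rho<\rho_0$ so small that
$\sum_{|\alpha|>\kappa m}(\rho/\rho_0)^{|\alpha|}\leq\frac12e^{(a-b)m}$ for
all $m\geq1$. Let $(f,m)$ satisfy \eqref{eq:contact} at a point
$y\in\Sigma(x,\rho)$. By taking powers we may assume that $m$ is as large as
we wish.

We have $|f(y)|\geq e^{am}$. By \eqref{eq:derivative}, the terms with
$|\alpha|>\kappa m$ contribute at most $\frac12e^{am}$ to the sum in
\eqref{eq:cauchy}. So some $\alpha$ with $|\alpha|\leq\kappa m$ satisfies
\[
 |\partial_\alpha f(x)|\geq\tfrac12(1-\rho)^de^{am},\qquad
 \log|\partial_\alpha f|\leq m(g+4\delta g_0)\ \text{ on }U'^{\an}.
\]
In case (W), a $p$-power of $\partial_\alpha f$ belongs to $R/p$. Since
$\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:thick}
In case \textup{(T)}, let $x$ lie over the generic point of $\Spec k$. For
small $\rho$, the generic points of $\Sigma(x,\rho)$ form a thick set.
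\end{lemma}

\begin{proof}
Let $0\neq\nu\in k[z]$, and let $cz^\alpha$ be a term of highest degree. Then
$\partial_\alpha\nu=c$, so
\begin{equation}\label{eq:top}
 \sup_{\Sigma(x,\rho)}|\nu|\geq|c(x)|\,\rho^{\deg\nu}>0.
\end{equation}
Since $R$ is a domain algebraic over $k[z]$, it follows that
$\Sigma(x,\rho)$ is generic in the non-archimedean case. In the complex case
its generic points are dense in it.

Put $\ell=\log\max(1,|3|,|z_1|,\dots,|z_d|)$. Choose $0\neq b\in k[z]$ such
that all $ba_i$ are integral over $k[z]$. Then $\log|b|+g_0\leq C\ell$. Let
$f\neq0$ satisfy $\log|f|\leq mg_0$, so that $\log|b^mf|\leq Cm\ell$. Let $s$
be the degree of the function field of $U$ over that of $k[z]$, and let $\nu$
be the norm of $b^mf$. At generic points,
\[
 \log|\nu|\leq sCm\ell,\qquad\log|\nu|\leq\log|b^mf|+(s-1)Cm\ell.
\]
The first inequality shows that $\nu\in k[z]$ and $\deg\nu\leq sCm$. For
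$k=\ZZ$ it also bounds the coefficients by $3^{sCm}$. A nonzero coefficient
$c$ therefore satisfies $|c(x)|\geq e^{-C'm}$. Combining \eqref{eq:top} with
the second inequality gives $\sup\log|f|\geq-C''m$, because $\ell$ and $|b|$
are bounded above on $\Sigma(x,\rho)$.
\end{proof}

\subsection{Gluing along a closed subscheme}

Here $U=\Spec R$ is again an arbitrary affine variety.

\begin{proposition}\label{prop:glue}
Let $Z=\Spec R/I$ with $0\neq I\neq R$, and let $\delta>0$ be rational.
Suppose that every point of $Z^{\an}$ is a contact point of $Z$, and that
every point of $\Omega\setminus Z^{\an}$ is a $\delta$-contact point of $U$.
Then some member of $\FS$ differs from $g$ by at most $5\delta g_0$.
\end{proposition}

\begin{proof}
We denote a model divisor and its Green function by the same letter.

\emph{Construction.} Let $b_1,\dots,b_l$ generate $I$, and put
$\iota=\log\max|b_j|$. Apply Lemma~\ref{lem:FS}(i) on $Z$, lift the functions
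obtained to $R$, and adjoin the $b_j$. This gives $\psi\in\FS$ with
$|\psi-g|\leq\delta g_0$ on $Z^{\an}$. By compactness there is an integer
$q\geq1$ such that $|\psi-g|<2\delta$ on $\Delta\cap\{\iota\leq-q\}$. Put
\[
 \omega=\max(0,\iota+qg_0)\in\FS,\qquad\omega^-=\max(0,-\iota-qg_0).
\]
The function $\omega$ is positive on the compact set
$\Delta\cap\{\psi\geq g+2\delta\}$. So for a large integer $c$,
\[
 \chi:=\psi-c\omega\leq g+2\delta g_0.
\]

The set $\Omega\cap\{\iota\geq-q\}$ is compact, and it contains the trivial
norm. By hypothesis there is $\psi'=\frac1m\log\max|f_i|\leq g+\delta g_0$
with $\psi'>g-\delta$ on this set. The $f_i$ may have common zeros. Put
\[
 \psi_1=\psi'+3\delta g_0,\qquad\varphi=\max(\psi_1,\chi).
\]
By homogeneity, $\psi_1\geq g+2\delta g_0\geq\chi$ where $\omega^-=0$, and
$\chi=\psi\geq g-2\delta g_0$ where $\omega=0$. Therefore
\begin{equation}\label{eq:glue}
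 |\varphi-g|\leq4\delta g_0,\qquad
 \{\varphi>\psi_1\}\subset\{\omega^->0\}\subset\{\omega=0\}.
\end{equation}
The function $\varphi+c\omega=\max(\psi_1+c\omega,\psi)$ belongs to $\FS$.
Let $X$ be the closure of $U$ in the product of the projective spaces attached
to $g_0$, $\omega$ and $\varphi+c\omega$. It is a projective model of $U$, on
which $\varphi$ is a boundary $\QQ$-Cartier divisor.

\emph{Nefness.} We check that $\varphi$ is nef after pullback to a normal
birational model $X'\to X$. Choose $X'$ so that $\psi_1$ and $\iota$ are
$\QQ$-Cartier and the ideals defining the maxima above are invertible. Then
$\psi$ and $\psi_1$ are nef on $X'$. The effective divisors
$E=\varphi-\psi_1$ and $E'=\varphi-\chi$ have disjoint supports, and so do
$\omega$ and $\omega^-$. Applying \eqref{eq:glue} at divisorial valuations
gives $\Supp E\subset\Supp\omega^-$.

Let $C\subset X'$ be an integral closed subscheme of dimension one. If
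$C\not\subset\Supp E$, then $\deg_C\varphi\geq\deg_C\psi_1\geq0$. Otherwise
$C$ misses $\Supp E'$ and $\Supp\omega$. The Green function of $\omega$
vanishes near the complex points of $C$, since that of $\omega^-$ tends to
infinity there. Hence $\deg_C\omega=0$ and
$\deg_C\varphi=\deg_CE'+\deg_C\psi\geq0$.

For $k=\ZZ$ we must also check semipositivity. Near a complex point where
$g_E>0$, we have $\varphi=\psi$ by \eqref{eq:glue}. Near a point where $g_E=0$,
the weight of $\varphi$ dominates the psh weight of $\psi_1$, with equality at
that point. So the continuous weight of $\varphi$ satisfies the local
sub-mean inequality on every analytic disc. Discs in $X(\CC)$ lift locally to
$X'(\CC)$ after a ramified cover. Hence the weight is psh on $X(\CC)$
\cite[Theorem~5.3.1]{FN}.

\emph{Return to sections.} The divisor $H=g_0+\omega+(\varphi+c\omega)$ is
ample on $X$, and so is $\varphi+sH$ for $s>0$. Apply
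Theorem~\ref{thm:facts}(ii) to $\varphi+sH$, with $s$ and the tolerance small.
The sections obtained restrict to elements of $R$ that generate the unit
ideal.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

\begin{proposition}\label{prop:smooth}
Under the hypotheses of Theorem~\ref{thm:contact}, every point over the
smooth locus of $U/k$ is a contact point.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}(i), we may assume that $U=\Spec R$ is \'etale over
an affine space and that $L_U$ is trivial.

First let $x$ lie over the generic point of $\Spec k$. After rescaling, it is
non-archimedean or complex. Fix a small $\rho$ and a rational $\delta>0$, and
put $\eps=\delta/2$. Take $N_j$ from Proposition~\ref{prop:numerical}. Choose
integrable model divisors $P_j$ with $\LL_\eps\leq P_j\leq\LL_\eps+D/j$. Then
$\|P_j-N_j\|\to0$. By Lemmas~\ref{lem:izumi} and~\ref{lem:thick}, for large $j$
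there is a generic $y\in\Sigma(x,\rho)$ with
\[
 g_{N_j}(y)>g(y)+\eps g_0(y)-\delta.
\]
Apply Theorem~\ref{thm:facts}(ii) to $N_j$ with tolerance $\eps$. It gives a
rational function $f$ with $\log|f|\leq m(g+\delta g_0)$ and
$\log|f(y)|>m(g(y)-\delta)$. Since $R$ is normal, the first inequality forces
$f\in R$. By case (T) of Lemma~\ref{lem:centre}, $x$ is a contact point. This
finishes the proof over a field.

Let $k=\ZZ$. All points in characteristic zero are now contact points. By
case (W) of Lemma~\ref{lem:centre}, every point of $(\Spec R/p)^{\an}$ is a
contact point of $\Spec R/p$. Fix $\delta$. The points of $\Omega$ that are
not $\delta$-contact points of $U$ form a compact subset of
$\bigcup_p\{|p|=0\}$. The open sets $\{|p|<1\}$ are disjoint, so only finitely
many primes occur. Apply Proposition~\ref{prop:glue} to a nonempty finite
union of fibres containing them. As $\delta$ is arbitrary,
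Lemma~\ref{lem:FS}(i) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Call a subvariety $V\subset U$ \emph{good} if all points over some dense open
subset of $V$ are contact points of $V$. We first show that every subvariety
is good.

Suppose that $\dim V\geq2$ and that $V$ satisfies (S). Let $V'$ be the
normalization of $V$. If $k$ is an imperfect field, take instead the
normalization of $(V_{k'})_{\mathrm{red}}$, where $k'/k$ is a finite purely
inseparable extension chosen so that $V'$ is geometrically normal over $k'$.
Replacing $k$ by $k'$ changes neither $V'^{\an}$ nor its contact points.
Condition (S) holds on $V'$. Indeed, $V'\to V$ is birational or generically
purely inseparable. In the second case Frobenius identifies the model
divisors on corresponding surfaces, and intersection numbers change by a
positive factor.

Let $Y$ be $V$ itself or a subvariety of codimension one. A subvariety
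$Y'\subset V'$ dominating $Y$ meets the smooth locus of $V'$. By
Proposition~\ref{prop:smooth}, all points over a dense open subset of $Y'$ are
contact points of $V'$, hence of $Y'$. Apply Lemma~\ref{lem:local}(ii) over a
small normal affine open subset of $Y$. It shows that $Y$ is good. By
Lemma~\ref{lem:FS}(i), $\LL$ is then strongly nef on a dense open subset of
$Y$, so $Y$ satisfies (S). By induction on the codimension, every subvariety
of positive dimension is good. Subvarieties of dimension zero occur only over
a field, and they are trivially good.

Now let $Y\subset U$ be the Zariski closure of the image of the set of
non-contact points. Since $U$ is good, $Y\neq U$. Suppose that $Y$ has an
irreducible component $Y_1$ that is flat over $k$. Since $Y_1$ is good, there
is an affine open set $V$ meeting $Y_1$ and no other component, such that
$L_U|_V$ is trivial and all points of $Z=V\cap Y_1$ are contact points of $Z$.
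Proposition~\ref{prop:glue} applies to $Z\subset V$ for every $\delta$. So all
points over $V$ are contact points, contrary to the definition of $Y$. Hence
$Y$ is empty if $k$ is a field, and lies in finitely many closed fibres if
$k=\ZZ$.
\end{proof}

\section{Proof of the nefness criteria}\label{sec:criteria}

\begin{proposition}\label{prop:global}
Suppose that all points of $U^{\an}$ are contact points of $\LL$. Let $A$ be
an ample $\QQ$-line bundle on a projective model $X$ of $U$, with a nef
Hermitian structure if $k=\ZZ$. Then $\LL+\eps A$ is strongly nef for every
rational $\eps>0$. Over a field it is a boundary limit of semiample models
lying below it.
\end{proposition}

\begin{proof}
Choose finitely many $s_i\in H^0(X,lA)$ such that the affine open sets
$U_i=\{s_i\neq0\}$ have union $U$ and trivialize $L_U$. Put
$\gamma=\log^+|3|$, which is zero over a field. Choose $c>0$ such that
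\[
 g_i:=-\tfrac1l\log\|s_i\|+c\gamma\geq\gamma\qquad\text{for all }i.
\]
Then $g_i$ is a boundary Green function for $U_i$, and $g_U=\min_ig_i$ is one
for $U$.

Let $0<\delta<\eps/2$ be rational. By Lemma~\ref{lem:FS}(i), for a divisible
$m$ there are sections $\sigma_{ij}$ generating $mL_U$ over $U_i$ with
$|\frac1m\log\max_j\|\sigma_{ij}\||\leq\delta g_i$. As in the proof of
Lemma~\ref{lem:local}(i), the sections $\sigma_{ij}s_i^{m\delta/l}$ are
integral over $\OO_U$ in local frames. So for a large integer $b$ the sections
\[
 \tau_{ij}=\sigma_{ij}^{\,b}\,s_i^{2bm\delta/l}
\]
of $bm(L_U+2\delta A)$ are regular on $U$ and vanish outside $U_i$. Together
they generate this bundle on $U$, and
\[
 -3\delta g_U\leq\frac1{bm}\log\max_{i,j}\|\tau_{ij}\|\leq2c\delta\gamma.
\]
Close the graph of $(\tau_{ij})$ in $X\times\PP^r$. Let $N$ be the pullback of
$\frac1{bm}\OO(1)$, with the maximum metric if $k=\ZZ$. It is a nef and
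semiample model of $L_U+2\delta A|_U$. The middle term above is the Green
function of $N-(\LL+2\delta A)$. Hence the nef models $N+(\eps-2\delta)A$
converge to $\LL+\eps A$ as $\delta\to0$. They lie below it when $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:geom} and~\ref{thm:arith}]
In Theorem~\ref{thm:arith}, represent $\overline\LL$ on a quasi-projective
model of $U$ over $\ZZ$ that is open in the model carrying $\overline A$.
Adelic line bundles on $U$ and their nefness are defined by a direct limit
over such models \cite[Section~2.5]{YZ}. We may therefore remove finitely many
closed fibres.

In both theorems (i) implies (ii) and (iii), and each of these implies
condition (S). By Theorem~\ref{thm:contact} and
Proposition~\ref{prop:global}, condition (S) implies (iv). Taking $\eps=1/a$
in (iv) gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:descent}]
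Pass to models over $\ZZ$ in the arithmetic case. The source contains a
locally closed subvariety $V$ that is finite and surjective over a normal
affine dense open subset of the target. The pullback to $V$ is nef. After
shrinking, all points of $V^{\an}$ are contact points by
Theorem~\ref{thm:contact}. Lemmas~\ref{lem:local}(ii) and~\ref{lem:FS}(i) now
give condition (ii) of the relevant theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:place}}\label{sec:place}

In this section analytic spaces are taken over $F$. If $\dim U=1$, nefness is
equivalent to $\deg\LL\geq0$ and to condition (iv) of
Theorem~\ref{thm:geom}. Indeed, if $\deg\LL\geq0$ and $P_t$ is a model within
$tD_0$ of $\LL$, then $P_t-tD_0+\eps A$ has positive degree for small $t$.

\subsection{Semicontinuity of the curvature mass}

\begin{lemma}\label{lem:lsc}
Let $(s,z):W\to\mathbb A^2_F$ be \'etale, with $W$ affine, and put
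$W_a=\{s=a\}$ for $a\in F$. Let $\varphi$ be continuous on $W^{\an}$ and
subharmonic on each $W_a^{\an}$. Then
\[
 \int_{W_0^{\an}}dd^c\varphi\leq\liminf_{a\to0}\int_{W_a^{\an}}dd^c\varphi.
\]
\end{lemma}

\begin{proof}
Let $0\leq\chi\leq1$ be a test function on $W_0^{\an}$, smooth over $\CC$ and
piecewise linear otherwise. Choose a compact neighbourhood $Q$ of its support
in $W_0^{\an}$, affinoid if $F$ is non-archimedean. Apply the implicit
function theorem uniformly over $Q$, by the iteration used in
Lemma~\ref{lem:discs}. It lifts translation in the coordinate $s$ to maps
$j_a:Q\to W_a^{\an}$, depending analytically on $a$ in a small disc, with
$j_0$ the inclusion. These maps preserve $z$, and for small $a$ they are
inverted by the lift of the opposite translation. So they are open immersions
on the interior of $Q$. By continuity and compactness,
$\varphi\circ j_a\to\varphi$ uniformly on $Q$. Hence
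\[
 \int_{W_a^{\an}}dd^c\varphi\geq\int\chi\,dd^c(\varphi\circ j_a)
 =\int(\varphi\circ j_a)\,dd^c\chi\longrightarrow\int\chi\,dd^c\varphi.
\]
Take the supremum over $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:place}\textup{(i)}]
If $\dim U=1$, then \eqref{eq:mass} gives $\deg\LL\geq0$. Otherwise we verify
condition (iii) of Theorem~\ref{thm:geom}. An intersection number on a
surface over $k$ is a positive combination of those on the components of its
base change to $F$. We may thus work on a smooth projective surface $X$ over
$F$, with a dense open subset $V$ mapping to $U_F$. We may assume that
$X\setminus V$ is the support of an effective divisor $B$. Let $E$ be an
effective divisor on $X$. Fix $H$ such that $H$ and $H+E$ are very ample.

Let $t>0$, and choose a model $P_t$ over $X$ within $tB$ of the pullback of
$\LL$ to $V$. Its underlying surface is isomorphic to $X$ outside a finite set
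$T\subset X$. Let $C\subset X$ be a smooth ample curve that meets $V$ and
avoids $T$. Comparison with $P_t\cdot C$ gives
\begin{equation}\label{eq:degree}
 \bigl|\deg(\LL|_{C\cap V})-\LL\cdot C\bigr|\leq2t\,B\cdot C.
\end{equation}

Choose such curves $C_0\in|H|$ and $C_\infty\in|H+E|$, distinct and not
contained in $E$. Let $s$ be a rational function with divisor
$C_0+E-C_\infty$. For all but finitely many $a\neq0$, the member $C_a$ of the
pencil given by $s=a$ is smooth, meets $V$ and avoids $T$. Choose an affine
open $W\subset V$ meeting $C_0$ and avoiding $E\cup C_\infty$. Shrink it so
that $L_U$ is trivial on $W$ and $s$ is part of a system of \'etale
coordinates. Lemma~\ref{lem:lsc} and \eqref{eq:mass} give
\[
 \deg(\LL|_{C_0\cap V})\leq\liminf_{a\to0,\ a\neq0}\deg(\LL|_{C_a\cap V}).
\]
Here we use that the absolute value of $F$ is nontrivial. By
\eqref{eq:degree},
\[
 \LL\cdot H\leq\LL\cdot(H+E)+2t\,B\cdot(2H+E).
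\]
Since $H$ does not depend on $t$, we conclude that $\LL\cdot E\geq0$.
\end{proof}

\subsection{Compactified metrics}

\begin{proof}[Proof of Theorem~\ref{thm:place}\textup{(ii)}]
Pull everything back to the affine curve $C$. Put
$G=\max(1,\log|a_1|,\dots,\log|a_r|)$ for generators $a_i$ of $\OO(C)$, and let
$b$ be the total mass of $dd^cG$. Given $t>0$, there is a metrized model
$(P_t,h_t)$ on the smooth completion of $C$ whose weights satisfy
$|\varphi_h-\varphi_{h_t}|\leq tG$, with $|\deg P_t-\deg f^*\LL|\leq t$. By
uniform approximation we may take $h_t$ to be smooth over $\CC$ and a model
metric otherwise.

For $\lambda>1$ put $\chi_\lambda=(\max(G,\lambda)-G)/\lambda$. These
functions increase to $1$ as $\lambda\to\infty$. The measure $dd^c\chi_\lambda$
is supported in the compact set $\{G\leq\lambda\}$, and its total variation is
at most $2b/\lambda$. Therefore
\[
 \Bigl|\int\chi_\lambda\bigl(c_1(h)-c_1(h_t)\bigr)\Bigr|
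 =\Bigl|\int(\varphi_h-\varphi_{h_t})\,dd^c\chi_\lambda\Bigr|\leq2bt.
\]
Let $\lambda\to\infty$ and then $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:place}\textup{(iii)}]
If the metrics exist, each $\LL+\eps A$ is nef by (i) and (ii). Letting
$\eps\to0$ in condition (iii) of Theorem~\ref{thm:geom}, or in the degree if
$\dim U=1$, shows that $\LL$ is nef.

Conversely, let $\LL$ be nef. There are semiample models $N_j$ with
\[
 \LL+\eps A-2^{-j}D_0\leq N_j\leq\LL+\eps A.
\]
Generating sections $\sigma_{j,i}$ of a multiple $m_jN_j$ define a
semipositive weight $\varphi_j=\frac1{m_j}\log\max_i|\sigma_{j,i}|$ over $F$.
For constants $c_i$ put $\psi_j=\max_{i\leq j}(\varphi_i-c_i)$. This is a
continuous semipositive weight on the model $N_j'=\max_{i\leq j}N_i$, which
lies between $N_j$ and $\LL+\eps A$. Since $N_{j+1}\leq N_j'+2^{-j}D_0$, the
function $\varphi_{j+1}-\psi_j-2^{-j}g_{D_0}$ is bounded above. Choosing the
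$c_j$ inductively, we can arrange that
\[
 0\leq\psi_{j+1}-\psi_j\leq2^{-j}g_{D_0}.
\]
The $\psi_j$ then converge locally uniformly to a semipositive weight $\psi$
with $0\leq\psi-\psi_j\leq2^{1-j}g_{D_0}$. It defines a compactified metric on
$\LL+\eps A$.
\end{proof}

\begin{remark}[Full mass is a weaker condition]\label{rem:example}
Let $U=\mathbb A^1_\CC$, and let $\LL$ be given by $\OO_{\PP^1}(1)$. The weight
\[
 \varphi(z)=\sum_{j\geq1}2^{-j}\max\bigl(\log|1-z/j|,\,-4^j\bigr)
\]
is continuous and subharmonic. Its Laplacian has total mass one and no atoms,
so \eqref{eq:mass} holds. However, $\varphi(j)\leq\log(1+j)-2^j$. The metric is
therefore not compactified for any extension of $L_U$.
\end{remark}

\section*{Index of notation}
\addcontentsline{toc}{section}{Index of notation}
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Reference\\
\midrule
$g,\ g_0,\ D$ & Green functions of $\LL$ and of the boundary divisor $D$ & Section~2.1\\
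$\Omega,\ \Delta$ & The compact sets $\{g_0\leq1\}$ and $\{g_0=1\}$ & Section~2.1\\
$\FS$ & Functions $\frac1m\log\max|f_i|$, the $f_i$ without common zero & Section~2.1\\
$v(E)$ & Supremum of $N^n$ over ample $N\leq E$ & Section~2.3\\
(S) & Positivity on surfaces meeting a dense open set & Definition~\ref{def:S}\\
$\LL_\eps,\ \|E\|$ & $\LL+\eps D$, and the numerical size of an effective divisor & Section~3.1\\
$\partial_\alpha,\ \Sigma(x,\rho)$ & Taylor or Witt coefficients, and the disc about $x$ & Section~3.3\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
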